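# Circle patterns on quasicrystals: bounded radii and pure point diffraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether an embedded circle pattern is a quasicrystal when its combinatorics and intersection angles are. For linearly repetitive tilings, and for cut-and-project tilings from Diophantine planes with arbitrary locally determined angles, we prove that the radii are bounded above and below and that each kite depends continuously on the surrounding patch. For almost every plane in every dimension, and for circle packings of Penrose tilings, the pattern stays within bounded distance of a linear image of the tiling, and its centers have pure point diffraction. An arithmetic condition is necessary: in an explicit family, singularities of type $z^\gamma$ make the quotients of radii unbounded for a Baire generic plane.

## 1 Introduction

A circle pattern turns combinatorial data into geometry. One prescribes which circles meet and at which angles, and nonlinear equations then force the radii. For patterns filling the plane this is expressed by rigidity theorems, the discrete counterparts of Liouville's theorem [RS, Sch, He]. Bücking [Bü] proved such a theorem for a large class of quasicrystallic rhombic tilings, including Penrose tilings, when the angles are those of the rhombi. In this integrable case the pattern is known in advance, since all radii are equal. Existence and rigidity for general angles have since been studied by Ge, Yu and Zhou [GYZ].

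Rigidity says that the geometry is determined, but not what it is. Periodic data give periodic patterns. We treat the corresponding question for aperiodic order: *if the combinatorics and the angles form a quasicrystal, is the circle pattern a quasicrystal?* In general there is no formula, and each radius depends on the whole tiling. Even for the circle packing of a triangulated Penrose tiling we know of no earlier proof that the radii are bounded.

Our first result, Theorem 4.1, applies to all linearly repetitive tilings and to all cut-and-project tilings from Diophantine planes, in particular from algebraic planes. The angles may be any locally determined numbers in $(0,\pi)$ for which a pattern exists, and the kites need not be convex. We show that the radii lie between two positive constants, that the pattern is uniformly asymptotic to a linear image of the tiling, and that faces with the same large neighborhood have nearly the same kite.

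Long-range order requires more, because small errors in the kites could add up. We prove that they do not, for circle packings of Penrose tilings (Theorem 5.4) and for almost every plane in $\mathbb R^d$ (Theorem 6.1). In these cases the displacement from the linear image is bounded and is a continuous function of the patch. Consequently the centers have pure point diffraction.

Finally, Theorem 7.1 gives a family of square grid patterns, parametrized by planes in $\mathbb R^4$, for which the quotients of radii are unbounded on a dense $G_\delta$ set of planes. We do not determine the exact arithmetic threshold.

The closest earlier results concern the shape at large scales. Kenyon and Stephenson [KS] proved that aggregate tiles in conformal versions of substitution tilings converge to their Euclidean shapes. Asymptotic linearity is known for random quasiconformal maps and random circle packings [ARST, IM, HY]. Such statements do not give uniform bounds for individual circles. The smooth analog of our question is the uniformization of parabolic laminations, studied by Ghys [Gh]. For smooth structures on linear foliations of tori no arithmetic condition is needed [Gl], in contrast to Theorem 7.1. Bounded correctors for linear equations with sufficiently regular almost periodic coefficients are constructed in [AGK].

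As in Avellaneda and Lin [AL], we obtain bounds at the smallest scale from flatness at all larger scales. The main observation is that the Beltrami coefficient of a smoothed pattern is a local function of the tiling up to a *quadratic* error. This permits a Newton iteration of the kind used in small divisor problems. Its smallness assumption is removed by analytic continuation.

Section 2 contains estimates for circle patterns, and Section 3 introduces the tilings. Sections 4 to 7 prove the results in the order given above. The equidistribution of patches is proved in the appendix.

## 2 Circle patterns

We write $B(x,R)$ for closed discs and $B_R=B(0,R)$. The letters $C,c$ denote positive constants that may change from line to line. The Beltrami coefficient of $f$ is $\mu_f=\bar\partial f/\partial f$. For the standard facts on quasiconformal maps we refer to [Ah, AIM].

**Definition 2.1.** A *labelled tiling* $\mathcal T$ is an edge-to-edge tiling of $\mathbb C$ by quadrilaterals whose vertices are alternately white and black. Each face has a label $\alpha\in(0,\pi)$, and the labels add up to $2\pi$ at each black vertex. We require that the white diagonal cuts each face into two non-degenerate triangles, and that there are only finitely many labelled faces up to translation, the *prototiles*.

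The white diagonals form a graph $G$. We scale so that all faces have diameter at most $1$. The *$\ell$-patch* at $x$ is the set of labelled faces of $\mathcal T-x$ that meet $B_\ell$. We write $x\sim_\ell x'$ if the $\ell$-patches at $x$ and $x'$ coincide.

**Definition 2.2.** An *embedded circle pattern* for $\mathcal T$ is given by its *kite map* $f:\mathbb C\to\mathbb C$. This map is continuous, injective, orientation preserving and affine on each triangle. All edges at a white vertex $v$ are mapped to segments of the same length $r(v)$. Both triangles of a face with label $\alpha$ are mapped to triangles with angle $\alpha$ at the black vertex.

Thus the faces become kites, and the circles with centers $f(v)$ and radii $r(v)$ have exterior intersection angles $\alpha$, as in [Bü].

Circle packings are a special case. Divide each triangle of a triangulation into three quadrilaterals, using the barycenter as a white vertex and the edge midpoints as black vertices, and put $\alpha=\pi/2$. The pattern consists of the packing and the circles through its points of tangency. It always exists [HS].

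Let $\vartheta_\alpha(x)$ be the angle opposite to the side $e^x$ in a triangle with sides $1,e^x$ enclosing the angle $\alpha$. The kites close up around $v$, so
$$\sum_{v'\text{ adjacent to }v}\vartheta_{\alpha(vv')}\bigl(\log r(v')-\log r(v)\bigr)=\pi,\qquad \vartheta_\alpha'(x)=\frac{\sin\alpha}{2(\cosh x-\cos\alpha)}. \tag{1}$$

We begin with a version of the Ring Lemma of [RS]; compare [Bü].

**Lemma 2.3.** *Quotients of adjacent radii are bounded by a constant depending only on the prototiles. Hence $f$ is a $K$-quasiconformal homeomorphism of $\mathbb C$, with $K$ depending only on the prototiles.*

*Proof.* Otherwise there are patterns with adjacent vertices $v,w$ such that $r_n(v)=1$, $r_n(w)\to0$, and the circle of $w$ has center $0$. Passing to a subsequence, the translated tilings stabilize on bounded sets, and each $r_n(u)$ converges in $[0,\infty]$. Call $u$ *small* if the limit is $0$. Let $S$ be the component of small vertices containing $w$, and let $\partial S$ be the set of its other neighbors. All circles of $S$ shrink to $0$.

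Let $u\in\partial S$. In a kite that $u$ shares with a small vertex, the angle at $u$ and the black diagonal tend to $0$. The angles at $u$ add up to $2\pi$. So, turning around $u$ from a kite shared with $S$, we reach a first kite whose other white vertex is not small. One black vertex of this kite tends to $0$. The kite contains a triangle with this apex, with legs bounded below and angle at least $\min\alpha$. Since kites do not overlap, there are at most $2\pi/\min\alpha$ such kites. Hence $\partial S$ is finite. As $G$ has one end, $S$ or its complement is finite.

Add up the kite angles at the vertices of this finite set. The two white angles of a kite have sum $2(\pi-\alpha)$. Therefore the sum of the angles at $\partial S$, over all kites joining $S$ to $\partial S$, is independent of $n$ for large $n$. But it is positive and tends to $0$, a contradiction.

The triangles now have bounded distortion, and a quasiconformal embedding of $\mathbb C$ is onto. ∎

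We often use quasisymmetry in the following form. There is $p=p(K)\ge1$ such that for discs $B'=B(y,\rho)\subset B=B(x,R)$,
$$f(B')\supset B\bigl(f(y),\,c(\rho/R)^p\operatorname{diam}f(B)\bigr),\qquad \operatorname{diam}f(B')\le C(\rho/R)^{1/p}\operatorname{diam}f(B). \tag{2}$$

**Lemma 2.4.** *Let $h$ be defined on the white vertices of $B_R$ and harmonic in $B_{R-1}$, for conductances between two fixed positive constants. There is $\beta\in(0,1]$ such that for $1\le\rho\le R$*
$$\operatorname{osc}_{B_\rho}h\le C(\rho/R)^\beta\operatorname{osc}_{B_R}h,\qquad \max_{B_{R/2}}|h|\le CR^{-2}\sum_{B_R}|h|.$$

*Proof.* We recall the standard argument. By Caccioppoli's inequality the energy of $h$ in $B_{R/2}$ is at most $C(\operatorname{osc}_{B_R}h)^2$. For $t>\rho$, the maximum principle shows that $h$ oscillates by at least $\operatorname{osc}_{B_\rho}h$ on a connected set of $O(t)$ edges along the circle $|z|=t$. Summing the resulting energy bounds over $t$ gives $(\operatorname{osc}_{B_\rho}h)^2\log(R/\rho)\le C(\operatorname{osc}_{B_R}h)^2$. Iteration proves the first estimate.

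For the second, let $v$ maximize $d(v)^2|h(v)|$, where $d(v)=R-|v|$. Then $|h|\le4|h(v)|$ on $B(v,d(v)/2)$. By the first estimate, $|h|\ge|h(v)|/2$ at no fewer than $c\,d(v)^2$ vertices. ∎

The next lemma is a discrete Cauchy estimate. The factor $\varepsilon$ in its conclusion will be needed in Section 5.

**Lemma 2.5.** *Let $f,\tilde f$ be kite maps of tilings, with prototiles in a fixed finite set, that have the same $R$-patch at $0$, where $R$ is large. Let $D$ be the smaller of the diameters of $f(B_R)$ and $\tilde f(B_R)$. If $|f-\tilde f|\le\varepsilon D$ on $B_R$, then*
$$|\mu_f-\mu_{\tilde f}|\le C\varepsilon R^{-\beta}\quad\text{on }B_{R/2}.$$

*Proof.* Put $h=\log(\tilde r/r)$ and $g=\tilde f\circ f^{-1}$. Subtracting the equations (1) shows, as in [He], that $h$ is harmonic. The conductances are difference quotients of $\vartheta_\alpha$. They are symmetric, and bounded above and below by Lemma 2.3.

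On a triangle with white vertices $v,v'$, the map $g$ scales the two legs by $e^{h(v)}$ and $e^{h(v')}$ and preserves the angle between them. So its singular values are $\exp\bigl(h(v)+O(|h(v)-h(v')|)\bigr)$, and $|\mu_g|\le C|h(v)-h(v')|$.

Let $d(v)=R-1-|v|$, and let $v\in B_{R-1}$ realize $M=\max\,(d(v)/R)^p|h(v)|$. By symmetry assume $h(v)\ge0$. We claim $M\le C\varepsilon$. Let $\theta$ be a small constant and write $d=d(v)$.

If $\theta d\le1$, use $|\tilde r(v)-r(v)|\le2\varepsilon D$ and $r(v)\ge cR^{-p}D$. These give $h(v)\le C\varepsilon R^p$, and the claim follows.

If $\theta d>1$, note that $|h|\le2^ph(v)$ on $B(v,d/2)$. By Lemma 2.4, the oscillation of $h$ on $B(v,2\theta d)$ is at most $C\theta^\beta h(v)$. For small $\theta$, the singular values of $g$ are therefore at least $e^{h(v)/2}$ on $f(B(v,\theta d))$. By (2), this set contains a disc about $f(v)$ of radius $t\ge c(\theta d/R)^pD$. The image of that disc contains the disc of radius $e^{h(v)/2}t$ about $\tilde f(v)$. Since $|g-\mathrm{id}|\le\varepsilon D$, we get $(e^{h(v)/2}-1)t\le2\varepsilon D$, and the claim follows again.

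Thus $|h|\le C\varepsilon$ on $B_{3R/4}$. Lemma 2.4 now gives $|\mu_g|\le C\varepsilon R^{-\beta}$ on $f(B_{R/2})$. ∎

After composing with similarities one can always take $\varepsilon=2$. Letting $R\to\infty$ shows that the pattern of $\mathcal T$ is unique up to similarity. Comparing two places in the same pattern gives
$$|\mu_f(x)-\mu_f(x')|\le CR^{-\beta}\qquad\text{if }x\sim_Rx'. \tag{3}$$

## 3 Quasicrystallic labelled tilings

### 3.1 Definition and examples

A labelled tiling is *linearly repetitive* if, for all $\ell\ge1$, each of its $\ell$-patches occurs in every disc of radius $C\ell$. Our other examples come from planes.

**Definition 3.1.** Let $E\subset\mathbb R^d$ be a two-dimensional subspace, and write $n=n^\parallel+n^\perp$ for the decomposition along $E$ and $E^\perp$. Let the *window* $W$ be the projection of a convex polytope $\Pi\subset\mathbb R^d$ to $E^\perp$, possibly with some faces removed, and assume that it has interior points. For $t\in\mathbb R^d$ put
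$$Y=\{n\in\mathbb Z^d:(n+t)^\perp\in W\}.$$
Let $\mathrm{pr}:\mathbb R^d\to\mathbb C$ be linear and injective on $E$ and on $Y$, with $\mathrm{pr}(Y)$ relatively dense. A labelled tiling is *based on $E$* if, for each $\rho$, its $\rho$-patch at $\mathrm{pr}(n)$, $n\in Y$, is determined by $n$ modulo $2$ and by the part of $Y-n$ in a ball of radius $C(\rho)$.

The plane is *Diophantine* if there are $c,\tau>0$ such that each $k\in\mathbb Z^d$ satisfies $k^\parallel=0$ or $|k^\parallel|\ge c|k|^{-\tau}$.

When $\Pi$ is the unit cube and $t$ is generic, this includes the rhombic tilings obtained from a plane in [Bü], with any local rule for subdividing and labelling them. Almost all planes are Diophantine. So are all algebraic planes, by Liouville's inequality.

### 3.2 Equidistribution of patches

Let $\ell\ge1$. A bounded measurable function $F$ on $\mathbb C$ is *$\ell$-local* if $F(x)$ depends only on the $\ell$-patch at $x$. It is *evenly $\ell$-local* if it depends on this patch only up to the reflection $z\mapsto-z$. It is *$(N,\ell)$-local* if there are $y_1,\dots,y_N\in\mathbb C$ such that $F(x)$ depends only on the $\ell$-patches at the points $x+y_i$.

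If $|F(x)-F(x')|\le\delta$ whenever $x\sim_\ell x'$, then $F$ is within $2\delta$ of an $\ell$-local function: take suprema of the real and imaginary parts over each class. The same holds for evenly local functions.

For an even smooth probability density $\varphi$ with compact support, put $\varphi_R(z)=R^{-2}\varphi(z/R)$. We consider the following conditions, each required for all such $\varphi$, all $|F|\le1$ and all $\ell,R\ge1$. The constant $C$ may depend on $\varphi$.

- **(D)** There are $A,a>0$ such that $\operatorname{osc}(\varphi_R*F)\le C\ell^AR^{-a}$ for $\ell$-local $F$.
- **(P$_s$)** $\operatorname{osc}(\varphi_R*F)\le C(\ell/R)^s$ for evenly $\ell$-local $F$.
- **(M)** There are $m$ and $s>1$ such that $\operatorname{osc}(\varphi_R*F)\le C(N\ell^2)^mR^{-s}$ for $(N,\ell)$-local $F$.

These conditions are invariant under linear changes of the plane.

**Lemma 3.2.**

1. *A linearly repetitive tiling satisfies* (D), *and* (P$_s$) *for some $s>0$.*
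2. *A tiling based on a Diophantine plane satisfies* (D).
3. *For each $\Pi$ and almost every $E$, all tilings based on $E$ satisfy* (M).
4. *A tiling obtained from a rhombic Penrose tiling by a local rule commuting with translations and rotations satisfies* (D), *and* (P$_s$) *for some $s>1$.*

The proof involves no circle patterns and is given in the appendix. In Sections 4 to 6, $\varphi$ is radial and supported in $B_1$.

## 4 Boundedness of the radii

**Theorem 4.1 (Bounded radii).** *Let $\mathcal T$ satisfy* (D), *and let $f$ be the kite map of an embedded circle pattern for $\mathcal T$. Then $0<\inf r\le\sup r<\infty$. Moreover, there are an invertible real-linear map $L$ and $c\in(0,1]$ such that, with $\chi=f-L$ and $R\ge1$,*
$$\omega(R):=\frac1R\sup_{|x-y|\le R}|\chi(x)-\chi(y)|\le Ce^{-(\log R)^c}, \tag{4}$$
$$|Df(x)-Df(x')|\le Ce^{-(\log R)^c}\qquad\text{if }x\sim_Rx'. \tag{5}$$

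### 4.1 Useful properties of almost linear maps

Put $L_\lambda z=z+\lambda\bar z$ and $\bar\partial_\lambda=\bar\partial-\lambda\partial$. For a $K$-quasiconformal homeomorphism $f$ of $\mathbb C$, let $\varepsilon_f(R)$ be the infimum of all $\varepsilon$ with the following property. There is a single $\lambda$, $|\lambda|\le1$, and for each $x$ a number $a(x)\ne0$, such that
$$|f(x+y)-f(x)-a(x)L_\lambda y|\le\varepsilon|a(x)|R\qquad\text{for }|y|\le R.$$
If $\varepsilon$ is small, compactness of $K$-quasiconformal maps keeps $|\lambda|$ away from $1$. In the next two lemmas we assume such a bound on $\lambda$.

**Lemma 4.2.** *Let $f_1,f_2$ be $K$-quasiconformal, with $|f_i-L_\lambda|\le\varepsilon R$ on $B_R$ and $|\mu_{f_1}-\mu_{f_2}|\le\delta$ on $B_{R/2}$. Let $\Phi$ be a smooth probability density supported in $B_{R/4}$ with $\|\nabla\Phi\|_1\le C/R$. Then*
$$\bigl|\bar\partial_\lambda\bigl(\Phi*(f_1-f_2)\bigr)(0)\bigr|\le C(\varepsilon^2+\delta).$$

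*Proof.* Scale to $R=1$. The left side is always $O(\varepsilon)$, so we may assume that $\varepsilon$ and $\delta$ are small. On $\Omega=L_\lambda(B_{0.4})\subset f_1(B_{1/2})$, the map $g=f_2\circ f_1^{-1}$ satisfies $|\mu_g|\le C\delta$ and $|g-\mathrm{id}|\le2\varepsilon$.

The principal solution $g_1$ of the Beltrami equation with coefficient $\mu_g1_\Omega$ satisfies $|g_1-\mathrm{id}|\le C\delta$. Hence $u=g\circ g_1^{-1}-\mathrm{id}$ is holomorphic, and $|u'|\le C(\varepsilon+\delta)$ on $L_\lambda(B_{0.3})$. On $B_{1/4}$ we obtain
$$f_2=g_1\circ f_1+u\circ g_1\circ f_1=f_1+u\circ L_\lambda+O(\varepsilon^2+\delta).$$
Since $\bar\partial_\lambda(u\circ L_\lambda)=0$, the lemma follows. ∎

**Lemma 4.3.** *Let $F$ be a quasiconformal homeomorphism of $\mathbb C$ with $|\mu_F-\lambda|\le\varepsilon$ and $|\varphi_\rho*\mu_F-\lambda|\le\delta$, where $\varepsilon$ is small. Then for $R\ge\rho$*
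$$\varepsilon_F(R)\le C\bigl(\varepsilon^2+\delta+\varepsilon(\rho/R)^{1/2}\bigr).$$

*Proof.* Translate and scale to $x=0$ and $R=1$, and put $\nu=\mu_F-\lambda$. Let $F^t$ have coefficient $\lambda+t\nu$ and agree with $L_\lambda$ at $0$ and $1$. By the Ahlfors–Bers theorem, $F^t(y)$ is holomorphic in $t$ and bounded for $|t|<c/\varepsilon$, $|y|\le1$. Hence $F^1=L_\lambda+\dot F+O(\varepsilon^2)$ on $B_1$, where the first variation is
$$\dot F(y)=\frac1\pi\int\nu(z)\Bigl(\frac1{L_\lambda(y-z)}+\frac{1-q}{L_\lambda z}-\frac q{L_\lambda(1-z)}\Bigr)dA(z),\qquad q=\frac{L_\lambda y}{L_\lambda1}.$$
The kernel has three simple poles and is $O(|z|^{-3})$ at infinity. So its $L^1$ norm is bounded, and a translation by at most $\rho$ changes it by $O(\rho^{1/2})$ in $L^1$. Replacing $\nu$ by $\varphi_\rho*\nu$ gives $|\dot F|\le C(\delta+\varepsilon\rho^{1/2})$. ∎

### 4.2 The Newton iteration

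**Proposition 4.4.** *Assume* (D), *and let $f$ be any $K$-quasiconformal homeomorphism of $\mathbb C$ satisfying* (3). *There are $\varepsilon_0>0$ and $B\ge2$ such that $\varepsilon_f(R)<\varepsilon_0$, $R\ge1$, implies*
$$\varepsilon_f(R')\le C\varepsilon_f(R)\quad\text{for all }R'\ge R,\qquad \varepsilon_f(R^B)\le C\bigl(\varepsilon_f(R)^2+R^{-\beta}\bigr). \tag{6}$$
*The constants depend only on $K$ and those in* (3) *and* (D).

*Proof.* Take $\varepsilon$ slightly larger than $\varepsilon_f(R)$, with corresponding $\lambda$ and $a(x)$. Put $F=\varphi_{R/4}*f$. Then
$$DF(x)=a(x)\bigl(L_\lambda+O(\varepsilon)\bigr),\qquad |F(x)-f(x)|\le C\varepsilon\operatorname{diam}f(B(x,R)).$$
So $F$ is a local diffeomorphism with $|\mu_F-\lambda|\le C\varepsilon$. By (2), $|F(x)-f(x)|\le C\varepsilon|f(x)-f(0)|$ for $|x|\ge R$. Hence $F$ is proper, and thus a homeomorphism.

Again by (2), $|F-f|\le C\varepsilon(R/R')^{1/p}\operatorname{diam}f(B(x,R'))$ on $B(x,R')$. Therefore
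$$\varepsilon_f(R')\le\varepsilon_F(R')+C\varepsilon(R/R')^{1/p}.$$
Lemma 4.3 with $\delta=C\varepsilon$ now proves the first claim.

Next, $\mu_F(x)=\lambda+\bar\partial_\lambda F(x)/a(x)+O(\varepsilon^2)$. Let $x\sim_Rx'$, and apply Lemma 4.2 to $(f(x+\cdot)-f(x))/a(x)$ and its counterpart at $x'$. By (3) we may take $\delta=CR^{-\beta}$. It follows that $\mu_F$ is within $C(\varepsilon^2+R^{-\beta})$ of an $R$-local function.

If $\rho$ is a sufficiently large fixed power of $R$, then (D) shows that $\varphi_\rho*\mu_F$ is within $C(\varepsilon^2+R^{-\beta})$ of its value $\lambda'$ at $0$. Also $|\mu_F-\lambda'|\le C\varepsilon$. Apply Lemma 4.3 with $\lambda'$ at the scale $R^B$, where $B$ is large. ∎

*Proof of Theorem 4.1.* First let $f$ be any map as in Proposition 4.4, and suppose that $\varepsilon_f(R_0)$ is sufficiently small for a sufficiently large $R_0$. By (6) and induction, $\varepsilon_f(R_0^{B^n})\le c_12^{-2^n}$ with a small constant $c_1$. The first part of (6) covers the intermediate scales, so $\varepsilon_f(R)\le Ce^{-(\log R)^c}$ for some $c>0$.

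Let $\varepsilon_j$ be twice this bound at $R=2^j$, and let $A_j(x)=a(x)L_\lambda$ be a corresponding linear map. Comparison on $B(x,2^j)$ gives
$$\|A_{j+1}-A_j\|\le\varepsilon_j\|A_j\|+2\varepsilon_{j+1}\|A_{j+1}\|.$$
Thus $A_j(x)$ converges to an invertible map $L(x)$, with relative error $O(\sum_{i\ge j}\varepsilon_i)$ for large $j$, uniformly in $x$. Since $f(y)=L(x)y+o(|y|)$ at infinity, $L(x)$ does not depend on $x$. This proves (4), with a smaller $c$, under the smallness assumption.

To remove that assumption, let $f^t$ have Beltrami coefficient $t\mu_f$, where $|t|<1/\|\mu_f\|_\infty$. For $|t|\le1$ these maps satisfy (3) with uniform constants. For small $t$, Lemma 4.3 gives $\varepsilon_{f^t}(R)\le C|t|$ at all scales. So (4) holds for $f^t$, with some linear map $L^t$.

Take any $x_n\in\mathbb C$ and $R_n\to\infty$, and put
$$g_n^t(y)=\frac{f^t(x_n+R_ny)-f^t(x_n)}{f^t(x_n+R_n)-f^t(x_n)}.$$
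These functions are holomorphic and locally bounded in $t$. For small $t$ they converge to $L^ty/L^t1$. By Vitali's theorem and the identity theorem, they converge for all $t$, and the limit is real-linear in $y$ and independent of the two sequences. For $t=1$ the convergence is locally uniform in $y$, by compactness. Hence $\varepsilon_f(R)\to0$, so the smallness assumption always holds.

Now let $f$ be the kite map. By (4), for one large $R$ the diameters of $f(B(x,R))$ lie between two positive constants. By (2) so do the radii, and $f$ is bi-Lipschitz.

Finally let $x\sim_Rx'$, and define $g$ by $f(x'+y)=g(f(x+y))$. By (3), $\bar\partial g=O(R^{-\beta})$ for $|y|\le R/2$. Since $g$ is continuous across edges, $\partial g$ changes by $O(R^{-\beta})$ between adjacent triangles. So for $|y|\le\rho=R^{\beta/2}$ we have $Df(x'+y)=a\,Df(x+y)+O(1/\rho)$ with a single complex number $a$. Integrating and using (4) gives $|a-1|\le C(\omega(\rho)+1/\rho)$. This proves (5), after decreasing $c$. ∎

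## 5 Bounded displacement for Penrose tilings

### 5.1 Definition and useful properties

**Definition 5.1.** The circle pattern is a *deformation of $\mathcal T$* if $\chi=f-L$ is a uniform limit of bounded local functions.

Then $\chi$ is bounded and extends continuously to the hull, that is, the closure of the set of translates of $\mathcal T$. Up to the map $L$, the hull of the centers is therefore a topological factor of the hull of $\mathcal T$. Unique ergodicity and pure point dynamical spectrum pass to factors and imply pure point diffraction [BL]. Both properties hold for cut-and-project sets whose window has boundary of measure zero [Schl]. Hence *for Penrose tilings and tilings based on a plane, the centers of a deformation have pure point diffraction.* The same applies to any locally determined subset of the centers.

In this section and the next we apply $L$ to the tiling and rescale, so that $L=\mathrm{id}$. Put
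$$\Phi_n=\varphi_1*\varphi_2*\varphi_4*\dots*\varphi_{2^n},\qquad f_n=\Phi_n*f.$$
By (4), $Df_n\to\mathrm{id}$ uniformly. Norms without a subscript are supremum norms.

**Lemma 5.2.** *If $\sum_n\|f_n-f_{n+1}\|<\infty$, the pattern is a deformation of $\mathcal T$.*

*Proof.* The bounded functions $f-f_n=\chi-\Phi_n*\chi$ converge uniformly. Their limit differs from $\chi$ by a constant, because $D(\Phi_n*\chi)\to0$. By (5), each $f-f_n$ is a uniform limit of local functions. ∎

### 5.2 The size of the displacement

**Theorem 5.3 (Displacement estimate).** *Let $\mathcal T$ satisfy* (D) *and* (P$_s$) *with $s>0$. For $|x-y|\ge2$, the difference $|\chi(x)-\chi(y)|$ is $O(|x-y|^{1-s})$ if $s<1$, and $O(\log|x-y|)$ if $s=1$. If $s>1$, the pattern is a deformation of $\mathcal T$.*

*Proof.* Put $\omega_n=\omega(2^n)$, $\eta_n=\omega_n+2^{-\beta n}$ and $b_n=\bar\partial f_n$. By the triangle inequality $\omega_n$ is non-increasing, and by (4) $\sum\eta_n<\infty$.

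Suppose the $2^{n+3}$-patches at $x$ and $x'$ agree up to a sign $\pm$. The kite maps $f(x+y)-f(x)$ and $\pm(f(x'\pm y)-f(x'))$ are both within $2^{n+3}\omega_n$ of the identity on $B_{2^{n+3}}$. Lemmas 2.5 and 4.2 give
$$|b_n(x)-b_n(x')|\le C\omega_n\eta_n.$$
For bounded $n$ this follows already from $\|b_n\|\le C\omega_n$. So $b_n$ is within $C\omega_n\eta_n$ of an evenly $2^{n+3}$-local function $F_n$.

Put $G_0=F_0$ and $G_j=F_j-\varphi_{2^j}*F_{j-1}$. Then $G_j$ is evenly $2^{j+3}$-local, $\|G_j\|\le C\omega_{j-1}\eta_{j-1}$ for $j\ge1$, and
$$F_n=\sum_{j\le n}\varphi_{2^n}*\dots*\varphi_{2^{j+1}}*G_j .$$
Apply (P$_s$) to the factor $\varphi_{2^n}$; the other convolutions do not increase the oscillation. Large-scale averages of $b_n$ tend to $0$, so $\|b_n\|\le\operatorname{osc}b_n$. Hence
$$\|b_n\|\le C2^{-sn}+C\sum_{j\le n}2^{-s(n-j)}\omega_j\eta_j. \tag{7}$$

The kernel $K_R=\frac1{\pi z}-\varphi_R*\frac1{\pi z}$ is supported in $B_R$, has $L^1$ norm $CR$, and satisfies $u-\varphi_R*u=K_R*\bar\partial u$. Thus $f_n-f_{n+1}=K_{2^{n+1}}*\varphi_{2^n}*b_{n-1}$, and
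$$2^{-n}\|f_n-f_{n+1}\|+\|Df_n-Df_{n+1}\|\le C\|b_{n-1}\|.$$
Writing $\chi=(f-f_n)+(f_n-\mathrm{id})$, we obtain
$$\omega_n\le C2^{-n}+C\sum_j\min(1,2^{j-n})\|b_j\|. \tag{8}$$

Let $0<t<\min(s,1)$. Inserting (7) into (8) gives
$$\omega_n\le C2^{-tn}+C\sum_{j<n}2^{-t(n-j)}\omega_j\eta_j+C\omega_n\sum_{j\ge n}\eta_j.$$
For large $n$ the last term can be absorbed. Gronwall's inequality then shows that $2^{tn}\omega_n$ is bounded. Taking $t$ close to $\min(s,1)$, we get $\omega_n\eta_n\le C2^{-t'n}$ with $t'>\min(s,1)$.

If $s\le1$, then (7) yields $\|b_n\|\le C2^{-sn}$, and (8) gives the stated bounds. If $s>1$, then (7) yields $\|b_n\|\le C2^{-s'n}$ with $s'>1$, and Lemma 5.2 applies. ∎

**Theorem 5.4 (The Penrose circle packing).** *Triangulate a rhombic Penrose tiling by the short diagonals. The circle packing of this triangulation has radii between two positive constants. After a similarity, the center of each circle lies within a uniformly bounded distance of the corresponding vertex. The set of centers has pure point diffraction. The same holds for every embedded circle pattern for a tiling as in Lemma 3.2(4).*

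*Proof.* By Lemma 3.2 and Theorems 4.1 and 5.3, it remains to show that the original map $L$ is a similarity. Let $\zeta=e^{2\pi i/5}$. Every patch also occurs rotated by $\zeta$. Apply Lemma 2.5 to such pairs of patches of growing radius, and rescale. In the limit, $y\mapsto Ly$ and $y\mapsto L(\zeta y)$ differ by a conformal map. So $\mu_L=\zeta^{-2}\mu_L$, and $\mu_L=0$. ∎

## 6 Bounded displacement for almost every plane

For a typical plane we do not have (P$_s$) with $s>1$ at our disposal. Instead we approximate $Df$ by combinations of functions that each depend on a few small patches.

**Theorem 6.1 (Almost every plane).** *If $\mathcal T$ satisfies* (M), *every embedded circle pattern for $\mathcal T$ is a deformation of $\mathcal T$. In particular, for each polytope $\Pi\subset\mathbb R^d$ and almost every plane $E$, every embedded circle pattern for a tiling based on $E$ stays within bounded distance of a linear image of the tiling, and its centers have pure point diffraction.*

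### 6.1 An algebra of local functions

Fix $\ell$. Let $\mathcal B\subset L^\infty(\mathbb C)$ be the weak-$*$ closed convex hull of the functions $2^{-N}F$, where $N\ge1$, $|F|\le1$ and $F$ is $(N,\ell)$-local. Let $\mathcal A$ be the Banach space with unit ball $\mathcal B$.

The set $\mathcal B$ is invariant under translations. It is closed under products, since the numbers $N$ add and multiplication is separately weak-$*$ continuous. An $\ell$-local function satisfies $\|F\|_{\mathcal A}\le2\|F\|$.

Consequently, suppose that $k(\cdot,y)$ is $\ell$-local for each $y$. Then the operator $F\mapsto\int k(x,y)F(x+y)\,dA(y)$ has norm at most $2\int\sup_x|k(x,y)|\,dA(y)$, both on $\mathcal A$ and on $L^\infty$. Finally, (M) and $N^m\le C2^N$ give
$$\operatorname{osc}(\varphi_R*F)\le C\ell^{2m}R^{-s}\|F\|_{\mathcal A}. \tag{9}$$
Vector and matrix valued functions are treated componentwise.

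### 6.2 Proof of Theorem 6.1

Condition (M) implies (D), so Theorem 4.1 applies. With its constant $c$, put $\rho^\sharp=\exp((\log\rho)^{2/c})$. At the scale $\rho^\sharp$, the bounds (4) and (5) are smaller than any power of $1/\rho$. Fix a large $R$ and define
$$\ell_0=\log R^\sharp,\qquad \ell_{j+1}=\ell_j^\sharp,\qquad \ell=2\ell_4.$$
Then $\log\ell$ is bounded by a power of $\log\log R$, so $\ell=R^{o(1)}$.

*Step 1: a local approximation.* For each vertex $v$ choose $v'\sim_{\ell_3+\ell_4}v$, depending only on the class of $v$. Put
$$g(v)=v+(\chi-\varphi_{\ell_3}*\chi)(v'),$$
and extend $g$ affinely to the triangles. Then $g-\mathrm{id}$ is $(\ell_3+\ell_4+1)$-local and of size $O(\ell_3)$. By (5), the map $w_0=f-g$ agrees with $\varphi_{\ell_3}*\chi$ at the vertices up to $O(1/\ell_3)$. Hence
$$\delta:=\|Dw_0\|\le C\bigl(\omega(\ell_3)+1/\ell_3\bigr)$$
is smaller than any power of $1/\ell_2$.

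*Step 2: the equations.* On each face, four real quadratic forms in the edge vectors of $f$ vanish. Two are the differences of squared lengths at the white vertices. The other two are $\operatorname{Im}(e^{-i\alpha}z_2\bar z_1)$, where $z_1,z_2$ are the edge vectors at a black vertex in counterclockwise order.

For a bounded matrix valued function $X$, evaluate these forms on the edge vectors given by the means of $X$ over the two triangles. Call the result $Q(X)$, a function constant on faces. Then $Q(Df)=0$, and
$$Q(Dg+X)=Q(Dg)+Q'X+Q(X)$$
with $Q'$ linear. The map $Q$ comes from a bilinear map that is bounded on both $\mathcal A$ and $L^\infty$. The function $Q(Dg)$ is $\ell$-local and of size $O(\delta)$.

*Step 3: a linear estimate.* Let $w$ be continuous and affine on triangles, and let $x$ lie inside a triangle. Put
$$a=\int_{B(x,1)}|Dw|+\ell_2^{-2}\int_{B(x,\ell_2+2)}|Dw|,\qquad \sigma=\int_{B(x,\ell_2+1)}|Q'Dw|.$$
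We claim that
$$|\varphi_{\ell_1}*\bar\partial w(x)|+\bigl|Dw(x)-(\varphi_{\ell_1}*\varphi_{\ell_1}*\partial w)(x)\,Dg(x)\bigr|\le\eta a+C\ell_2^4\sigma, \tag{10}$$
where $\eta=C(\omega(\ell_1)+\ell_1\ell_2^{-\beta}+\ell_2^6\delta)=o(1/\ell_0)$. Because of the last term in $\eta$, it suffices to prove (10) with $f$ in place of $g$, also in the definition of $Q'$.

For an edge from a white vertex $v$ to a black vertex $b$, put
$$\xi_{vb}=\frac{w(b)-w(v)}{f(b)-f(v)}.$$
Up to factors bounded above and below, the linearized forms are differences of $\operatorname{Re}\xi$ at white vertices and of $\operatorname{Im}\xi$ at black vertices. Choosing one edge at each vertex, we get real functions $h,k$ with $\xi_{vb}=h(v)+ik(b)+O(\sigma)$ in $B(x,\ell_2)$.

The diagonals of a kite satisfy $f(b')-f(b)=i\kappa(f(v')-f(v))$, with $\kappa$ between two positive constants. Summing the increments of $w$ around the face gives
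$$k(b')-k(b)=\kappa\bigl(h(v')-h(v)\bigr)+O(\sigma).$$
Summing this around $v$ shows that the Laplacian of $h$ with conductances $\kappa$ is $O(\sigma)$. The Dirichlet Green function of the disc is at most the resistance to the boundary, which is $O(\ell_2)$. So $h$ is within $C\ell_2^3\sigma$ of a harmonic function. The mean of $|h|$ is $O(a)$. By Lemma 2.4, the increments of $h$, and hence of $k$, are $O(\ell_2^{-\beta}a+\ell_2^3\sigma)$ in $B(x,\ell_2/4)$.

Let $\xi$ be the value $\xi_{vb}$ on an edge of the triangle containing $x$. Then $|\xi|\le Ca$, and
$$Dw=\xi\,Df+O\bigl(\ell_1\ell_2^{-\beta}a+\ell_2^4\sigma\bigr)\quad\text{on }B(x,2\ell_1).$$
Since $\varphi_{\ell_1}*Df=\mathrm{id}+O(\omega(\ell_1))$, this proves (10).

*Step 4: a representation formula.* By the Hahn–Banach theorem, each real component on the left of (10) is an integral of $Dw$ plus an integral of $Q'Dw$, with kernels bounded by the weights on the right. Choose such kernels of least $L^2$ norm. They depend measurably on $x$, and only through its $\ell$-patch. We obtain operators with
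$$\varphi_{\ell_1}*\bar\partial w=T_1Dw+T_1'Q'Dw,$$
$$Dw=(\varphi_{\ell_1}*\varphi_{\ell_1}*\partial w)\,Dg+T_2Dw+T_2'Q'Dw.$$
On both $\mathcal A$ and $L^\infty$, the $T_i$ have norm $O(\eta)$ and the $T_i'$ have norm $O(\ell_2^6)$.

The kernel $S=\partial\bigl((\varphi_{\ell_1}-\varphi_{R^\sharp})*\frac1{\pi z}\bigr)$ is supported in $B_{R^\sharp}$ and is $O((\ell_1+|z|)^{-2})$. Hence $\|S\|_1\le C\ell_0$. It satisfies
$$\varphi_{\ell_1}*\partial w=S*\bar\partial w+\varphi_{R^\sharp}*\partial w.$$
For $w=w_0$ the last term is $O(\omega(R^\sharp)+\ell_3/R^\sharp)=O(R^{-2})$. Convolve this identity with $\varphi_{\ell_1}$ and combine it with the previous two. Using $Q'Dw_0=-Q(Dg)-Q(Dw_0)$, we get
$$Dw_0=\mathcal N(Dw_0)+O(R^{-2}),\qquad \mathcal N(X)=TX-T'\bigl(Q(Dg)+Q(X)\bigr). \tag{11}$$
Here $T$ has norm $O(\ell_0\eta)=o(1)$ and $T'$ has norm at most $\ell_2^7$, on both spaces.

*Step 5: conclusion.* In both norms, $\mathcal N$ is $\frac12$-Lipschitz on the ball of radius $\ell_2^{-8}$. It maps this ball into itself, because $\mathcal N(0)=O(\ell_2^7\delta)$. Let $X_*\in\mathcal A$ be its fixed point. Both $X_*$ and $Dw_0$ lie in the corresponding ball of $L^\infty$, so (11) gives $\|Dw_0-X_*\|\le CR^{-2}$.

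Thus $Df$ is within $CR^{-2}$ of $Dg+X_*$, whose $\mathcal A$-norm is bounded. By (9) and $\ell=R^{o(1)}$, we have $\operatorname{osc}(\varphi_R*Df)\le CR^{-s'}$ for any fixed $s'$ with $1<s'<\min(s,2)$. Large-scale averages of $Df$ tend to the identity, so $\|\varphi_R*D\chi\|\le CR^{-s'}$. Therefore
$$\|f_n-f_{n+1}\|\le2^{n+1}\|\varphi_{2^n}*D\chi\|\le C2^{(1-s')n},$$
and Lemma 5.2 applies. The second assertion follows from Lemma 3.2(3). ∎

## 7 Unbounded radii and $z^\gamma$

Consider the square grid $\mathbb Z+i\mathbb Z$, with $0$ white. The blocks of four squares around the vertices of $2\mathbb Z+2i\mathbb Z$ tile the plane. Mark some of these blocks, and fix $\psi\in(\pi/4,3\pi/4)$. In a marked block, label the upper right and lower left squares by $\psi$ and the other two by $\pi-\psi$. All other labels are $\pi/2$.

For a real $2\times2$ matrix $\Theta$, let $\mathcal T(\Theta,\psi)$ be the tiling in which the block at $2n_1+2in_2$ is marked if and only if
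$$\Theta n\in[0,\tfrac12)^2\pmod{\mathbb Z^2}.$$
When $\Theta\mathbb Z^2$ is dense modulo $\mathbb Z^2$, this tiling is based on the graph of $\Theta$, a plane in $\mathbb R^4$. So Theorem 6.1 applies for almost every $\Theta$.

**Theorem 7.1 (Generic unboundedness).** *Every $\mathcal T(\Theta,\psi)$ has an embedded circle pattern. For all but countably many $\psi$, there is a dense $G_\delta$ set of matrices $\Theta$ for which $\sup r/\inf r=\infty$.*

*Proof.* *Existence.* On a torus, (1) is solvable if positive numbers can be assigned to the white corners of the faces, with sum $\pi-\alpha$ in each face and sum $\pi$ at each white vertex [BS]. For a periodic marking, assign $3\pi/4-\alpha$ at the block centers and $\pi/4$ at the other white vertices. The resulting kites form a flat torus, whose universal cover is an embedded pattern. Every marking is a local limit of periodic ones, so Lemma 2.3 and compactness give existence in general.

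*Periodic markings.* Let $\varrho$ be the proportion of marked blocks, and normalize $f=L_\lambda+\text{periodic}$. By the maximum principle, the periodic solution of (1) is unique up to scaling. The sum of the equations holds identically, and their linearization is a graph Laplacian. So the implicit function theorem shows that the pattern and $\lambda$ are real-analytic in $t=\psi-\pi/2$. For $t=0$ we have $f=\mathrm{id}$.

Consider a square with white diagonal $e$, and let $e'$ be the image of $e$. Stokes' formula gives $\int\bar\partial f=(1-\kappa)ee'/4$ over this square. Here $\kappa=\sin\alpha/(\cosh x-\cos\alpha)$ is the ratio of the diagonals of the kite, and $x=O(t)$ is the difference of the logarithmic radii. Hence $1-\kappa=\alpha-\pi/2+O(t^2)$. In a marked block $(\alpha-\pi/2)e^2=2it$ for all four squares. As $\lambda$ is the mean of $\bar\partial f$,
$$\lambda=i\varrho t/2+O(t^2). \tag{12}$$

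*Nearly rational matrices.* Let $\Theta_0=A/q$, where $q$ is an odd prime and the integer matrix $A$ is invertible modulo $q$. Such matrices are dense. Consider $\Theta=\Theta_0+\eta H$, with $\eta>0$ small and $H$ close to the identity.

For $|\eta Hn|<1/(2q)$, the $i$-th coordinate of the marking condition depends only on $(An)_i$ modulo $q$ and on the sign of $(Hn)_i$. It admits $(q+1)/2$ residues if this sign is positive and $(q-1)/2$ if it is negative. So near the origin the marking consists of four periodic markings, which fill approximately the four quadrants. Number these counterclockwise by $j=0,\dots,3$. Their densities satisfy
$$\sum_j(-1)^j\varrho_j=q^{-2}.$$

Let $\lambda_j$ be the corresponding coefficients. On the universal cover of $\mathbb C\setminus\{0\}$, define a continuous function $U$ that equals $\log L_{\lambda_j}z$ plus a constant over the $j$-th quadrant. Define $\gamma$ so that $U$ increases by $2\pi i/\gamma$ in one turn. The imaginary part of $U$ increases along circles, so $\operatorname{Re}\gamma>0$. The map $Z=e^{\gamma U}$ is a quasiconformal homeomorphism of $\mathbb C$ with coefficient $\lambda_j$ in the $j$-th quadrant, and $|Z(z)|\asymp|z|^{\operatorname{Re}\gamma}$. By (12),
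$$\frac{2\pi i}\gamma=2\pi i+\sum_j\log\frac{1-(-1)^j\lambda_j}{1+(-1)^j\lambda_j}=2\pi i-\frac{it}{q^2}+O(t^2).$$
So $\operatorname{Re}\gamma$ is a non-constant real-analytic function of $\psi$. Excluding countably many $\psi$, we have $\operatorname{Re}\gamma\ne1$ for every $\Theta_0$.

*Conclusion.* Fix such a $\psi$, a matrix $\Theta_0$ and a number $M$. Suppose that $\sup r/\inf r\le M$ along a sequence $\eta_k\to0$, $H_k\to\mathrm{id}$. The normalized kite maps $f^{(k)}$ are then uniformly bi-Lipschitz. A subsequence of $\eta_kf^{(k)}(z/\eta_k)$ converges to a bi-Lipschitz map $F$ with $F(0)=0$.

Compare these maps with the rescaled periodic patterns, using Lemma 2.5. This shows that $F\circ L_{\lambda_j}^{-1}$ is conformal on the image of the $j$-th open quadrant near $0$. Hence $F\circ Z^{-1}$ is conformal near $0$, and $|F(z)|\asymp|z|^{\operatorname{Re}\gamma}$. This contradicts the bi-Lipschitz property.

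So $\sup r/\inf r>M$ on an open set of matrices that has $\Theta_0$ in its closure. The union over all $\Theta_0$ is open and dense. Intersecting over $M\in\mathbb N$ proves the theorem. ∎

## A Appendix: Proof of Lemma 3.2

**Linearly repetitive tilings.** We use the argument of Lagarias and Pleasants [LP]. Let $F$ be real and $\ell$-local with $|F|\le1$. For $\rho\ge\ell$, let $\Delta(\rho)$ be the oscillation of the means of $F$ over axis-parallel rectangles with sides in $[\rho,2\rho]$.

For a fixed large $N$, every rectangle with sides in $[N\rho,2N\rho]$ can be cut into such rectangles, one of which is a copy of any prescribed one together with its $\ell$-neighborhood. Prescribing one of nearly minimal mean gives $\Delta(N\rho)\le(1-\frac1{4N^2})\Delta(\rho)$. Also $\operatorname{osc}(\varphi_R*F)\le\Delta(\rho)+C\rho/R$. For $R\ge\ell$, the choice $\rho=\sqrt{\ell R}$ gives the bound $C(\ell/R)^s$ with $s>0$. This proves part 1.

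**Lattice sums.** Let $\Lambda=2\mathbb Z^d$, $m=d-2$ and $u\in C_c^\infty(\mathbb C)$. Let $P$ be a convex subset of a fixed ball in $E^\perp$. We claim that
$$\sum_{n\in\Lambda+t}R^{-2}u\Bigl(\frac{x-\mathrm{pr}(n)}R\Bigr)1_P(n^\perp)=c(P,t)\int u+O(R^{-a}), \tag{13}$$
uniformly in $x,t,P$, in two cases:

- (a) $E$ is Diophantine and $a>0$ is small.
- (b) $E$ lies outside a null set, $a<2$, and $P$ is a polytope cut out by hyperplanes parallel to facets of $W$.

First suppose that $E$ lies in no proper rational subspace. Writing $u$ as a difference, we may assume $u\ge0$. Enlarge or shrink $P$ by a multiple of $\eta$, and mollify at scale $\eta$. This encloses $1_P$ between two smooth functions $g_\pm$ whose integrals differ by $O(\eta)$.

By Poisson summation, the remaining error is at most
$$C\sum_{k\in\Lambda^*\setminus0}|\hat u(Rk_1)|\,|\hat g_\pm(k_2)|,$$
where $|k_1|\asymp|k^\parallel|$ and $k_2=k^\perp+O(|k^\parallel|)$. The terms decay faster than any power of $J=\max(R|k_1|,\eta|k_2|)$.

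In case (a), we have $J\ge cR|k|^{-\tau}$ and $J\ge c\eta|k|$. With $\eta=R^{-1/(2\tau+2)}$ this gives $J^{\tau+2}\ge cR^{1/2}|k|$, which proves (13).

If the smallest rational subspace $V\supset E$ is proper, only boundedly many cosets of $\Lambda\cap V$ contribute to (13). Apply the argument within $V$ to each of them. The Diophantine bound persists, since dual vectors of $\Lambda\cap V$ lift to vectors of $\Lambda^*$ of comparable length, and no non-zero one is orthogonal to $E$.

In case (b), take $\eta=R^{-2}$, and enlarge or shrink $P$ by moving its facets. The facet directions belong to the finite family of hyperplanes spanned by projected edges of $\Pi$. Repeated use of the divergence theorem gives the standard bound
$$|\hat g_\pm(k^\perp)|\le Cw_E(k),\qquad w_E(k)=\sum_{H_1\subset\dots\subset H_m}\ \prod_{i=1}^m\frac1{1+|k_{H_i}|}.$$
The sum runs over flags of intersections of these hyperplanes, with $\dim H_i=i$ and $H_m=E^\perp$. The vector $k_{H_i}$ is the projection of $k$ to $H_i$. Terms with $|k|>R^3$ or $|k^\parallel|>R^{\varepsilon-1}$ are negligible, for any fixed $\varepsilon>0$. It remains to bound
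$$\Sigma_E(\delta)=\sum_{0<|k|\le R^3,\ |k^\parallel|\le\delta}w_E(k)\qquad\text{for }\delta=R^{\varepsilon-1}.$$

Near almost every plane, the flags depend smoothly on $E$. There $w_E(k)$ changes by a bounded factor if $k$ moves by $O(1)$ or $E$ moves by $O(1/|k|)$. Comparison with an integral, in coordinates adapted to each flag, gives $\Sigma_E(1)\le C(\log R)^m$.

For fixed $k$, the planes with $|k^\parallel|\le\delta$ form a tube of radius comparable to $\delta/|k|$ around the planes orthogonal to $k$. These have codimension two. So the local integral of $w_E(k)$ over this tube is at most $C\delta^2$ times the integral for $\delta=1$, taken in a slightly larger neighborhood. Summing over $k$, we get locally
$$\int\Sigma_E(\delta)\,dE\le C\delta^2(\log R)^m.$$
The Borel–Cantelli lemma along dyadic $R$ gives $\Sigma_E(R^{\varepsilon-1})\le C_ER^{3\varepsilon-2}$ for almost every $E$. This proves (13) in case (b).

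**Tilings based on a plane.** Let $F$ be $(N,\ell)$-local. Split the integral $\varphi_R*F$ over the Voronoi cells of $\mathrm{pr}(Y)$, writing their points as $\mathrm{pr}(n)+z$ with $z$ bounded.

Fix $z$ and the class of $n$ modulo $2$. Whether this point lies in the cell of $n$, and the value of $F$ there, are determined by $O(N\ell^2)$ conditions of the form $n+j\in Y$. The facets of the corresponding translates of $W$ cut the window into $O((N\ell^2)^m)$ convex cells. Apply (13) to each cell and integrate over $z$. This proves parts 2 and 3.

**Penrose tilings.** We use de Bruijn's description [dB, BG]. Let $\zeta=e^{2\pi i/5}$, let $v\mapsto v^*$ be the automorphism $\zeta\mapsto\zeta^2$ of $\mathbb Z[\zeta]$, and let the *index* of $\sum n_j\zeta^j$ be $\sum n_j$ modulo $5$. For $k=1,\dots,4$, let $W_k$ be the convex hull of the sums of $k$ distinct fifth roots of unity. For generic $t$, the vertices of a Penrose tiling are the points $v$ of index $k$ with $v^*+t\in W_k$. Edges join vertices that differ by some $\zeta^j$.

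The underlying plane is algebraic, so (D) and (13) hold, with some $a\in(0,1]$. All Penrose tilings have the same patches, so it suffices to treat generic $t$.

Let $\phi$ be the golden ratio. Each Penrose tiling arises from another one, enlarged by $\phi^n$, through a local rule of range $O(\phi^n)$ that commutes with rotations. Choosing $\phi^n\asymp\ell$ and rescaling reduces (P$_s$) to the case of bounded $\ell$.

For bounded $\ell$, the patch at a vertex of index $k$ is determined by the position of $v^*+t$ relative to finitely many lines. These have directions $i\zeta^j$ and pass through points of index $k$. The points of index $0$ form the ideal $I=(\zeta-\zeta^{-1})\mathbb Z[\zeta]$, and $\mathbb Z[\zeta]=\mathbb Z[\phi]\zeta^j+\mathbb Z[\phi]\zeta^{j'}$ for $j\not\equiv j'$. Hence the intersection points of the lines also have index $k$.

We can therefore cut each $W_k$ into triangles $T$, with vertices of index $k$, on which the patch is constant. Since $W_{5-k}=-W_k$, we can arrange that $-T$ also occurs. It gives the reflected patch.

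Let $S_T(x)=\sum\varphi_R(x-v)$, summed over the vertices belonging to $T$. For evenly local $F$, the Voronoi decomposition expresses $\varphi_R*F(x)$ as a finite sum of integrals of $S_T(x-z)+S_{-T}(x+z)$, with bounded weights and bounded $z$. By (13), $\nabla S_T=O(R^{-1-a})$. So bounded shifts of the argument cost only $O(R^{-1-a})$.

Translating $T$ and $-T$ by suitable elements of $\mathbb Z[\zeta]$ produces such shifts and joins the two triangles into a parallelogram $P$. Its sides are $e_1^*,e_2^*$ with $e_1,e_2\in I$. It remains to consider the sum over $V_P=\{v\in I:v^*+t\in P\}$.

As observed by Duneau and Oguey [DO], such a set is a bounded perturbation of a lattice. Indeed, $V_P$ is a set of representatives of $I/(\mathbb Ze_1+\mathbb Ze_2)$. Let $A$ be the real-linear map with $Ae_i^*=e_i$. Then $v\mapsto v-Av^*$ maps $V_P$ onto a lattice with constant multiplicity. Poisson summation for this lattice and Taylor's formula give
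$$\sum_{v\in V_P}\varphi_R(x-v)+\sum_{v\in V_P}\nabla\varphi_R(x-v)\cdot Av^*=\mathrm{const}+O(R^{-2}).$$
On $P$, the components of $Av^*$ are integrals of indicator functions of convex sets. Since $\int\nabla\varphi=0$, the second sum is $O(R^{-1-a})$ by (13). This proves (P$_s$) with $s=1+a$. ∎
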